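\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\s{\sigma}
\def\db{\bar\partial}
\def\ctr{\,\lrcorner\,}

\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}
\newcommand\qed{{\hfill\hfill $\Box$}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\title{Log Calabi-Yau threefolds and integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext[1]{\ MSC 14J32, 14J45, 14K30, 14G17, 37J35}

\begin{abstract}
Let $S$ be any nonzero anticanonical divisor on any smooth complex projective
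threefold $X$. We show that the primitive intermediate Jacobians of the
polarized deformations of $X$ that keep $S$ fixed form an algebraic completely
integrable system. In positive dimension, its symplectic form is regular at
infinity exactly when $S$ has at worst Du Val singularities. For Fano
threefolds we construct the system over every field.
\end{abstract}

\section{Introduction}

An algebraic completely integrable system, or Lagrangian fibration, is a family
of Abelian varieties whose total space has an algebraic symplectic form making
the fibers Lagrangian. Varieties with trivial canonical bundle provide two basic
examples. One is the family of Jacobians of the curves in a linear system on a
K3 surface \cite{Be1}. The other, which is only analytic, is the family of
intermediate Jacobians of gauged Calabi-Yau threefolds. It rests on the
following criterion of Donagi and Markman, see \cite{DM} or \S 1 of \cite{Ma}:

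\medskip\noindent
(DM)
{\it Let $\cJ\ra B$ be a family of complex tori over a complex manifold. Suppose
that an isomorphism $Lie\,\cJ\simeq T^*B$ takes the local sections of the period
lattice to closed $1$-forms. Then the canonical symplectic form of $T^*B$
descends to $\cJ$, and the fibers are Lagrangian.}

\medskip
Iliev and Manivel \cite{IM} found an example involving both a K3 surface and a
threefold. By studying surfaces of conics, they proved:
{\it If $S$ is a general K3 surface of genus $2\le g\le 10$, the intermediate
Jacobians of the prime Fano threefolds through $S$ form an integrable system
over a dense open part of their parameter space.}
Markushevich \cite{Ma}, using (DM) and Beauville's deformation theory
\cite{Be2}, extended this to every smooth anticanonical K3 surface in a complex
Fano threefold, and to the whole parameter space.

The authors of \cite{IM} view their pairs $(X,S)$ as log Calabi-Yau threefolds
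with a fixed boundary, and they ask for an extension of their theorem to other
such families. The closest work that we know in this direction is by Kontsevich
and Soibelman \cite{KS}. Under several additional assumptions, they attach
integrable systems to volume forms whose poles lie on a simple normal crossing
divisor. The deformations of pairs with a smooth or normal crossing boundary are
studied in \cite{KKP} and \cite{Ia}.

\medskip
Here we answer the question of \cite{IM} for all smooth projective threefolds.
By a {\it log Calabi-Yau pair} we mean a smooth connected projective threefold
$X$ with a nonzero effective divisor $S$ such that $K_X+S\sim 0$. We assume no
positivity of $-K_X$. The divisor $S$ is regarded as a scheme, and it may be
arbitrarily singular, reducible, disconnected or non-reduced. We fix a
polarization, and $J(X)$ denotes the primitive part of the intermediate
Jacobian. It is the whole intermediate Jacobian when $b_1(X)=0$.

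In \S 2 we show that the deformations with a fixed boundary are unobstructed,
and that the $1$-forms required by (DM) are closed. In \cite{Ma} the closedness
is proved by moving $3$-cycles off $S$, which is not always possible when $S$ is
singular. We use instead a closed $4$-form on the total space of the family,
built from the polar part of the volume form. In \S 3 we deal with the
intermediate Jacobians. In particular we extend those of Fano threefolds to an
Abelian scheme over the moduli stack over $\ZZ$, and we identify its Lie
algebra.

These results are put together in \S 4. The main one is Theorem \ref{main}:

\medskip
{\it For every complex log Calabi-Yau pair $(X,S)$, the moduli stack of polarized
pairs with the same polarized boundary is smooth, and the relative intermediate
Jacobian is an algebraic integrable system over the whole of it.}

\medskip\noindent
Theorem \ref{infinity} describes the behavior at infinity:

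\medskip
{\it If the system has positive dimension, its symplectic form extends to a smooth
projective model if and only if $S$ is normal with at worst Du Val
singularities.}

\medskip\noindent
Theorem \ref{field} removes from \cite{IM} and \cite{Ma} the restriction on the
ground field:

\medskip
{\it Over a field of any characteristic, the intermediate Jacobians of the Fano
threefolds containing a given scheme $S$ as an anticanonical divisor form an
algebraic integrable system.}

\medskip
One would like to go further and compactify these systems by projective
symplectic varieties, in the spirit of \cite{LSV}, \cite{Sa} and \cite{LLX}. By
Theorem \ref{infinity} this is impossible unless $S$ has Du Val singularities.
When it has, the theorem gives the extension hypothesis in Sacc\`a's criterion
\cite{Sa}, but not the hypothesis on fibers in codimension one. We do not decide
whether a compactification exists for all such pairs. Proposition \ref{counter}
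shows that it can fail to exist, even for a smooth K3 boundary, if $X$ is only
Moishezon.

\section{Families of threefolds with a fixed boundary}

In this section we work over $\CC$. Let $(X,S)$ be a log Calabi-Yau pair. Since
$S\ne 0$, we have $H^0(K_X)=0$. We fix a generator $\Omega$ of $K_X(S)$. Its
residue $\omega$ generates the dualizing sheaf $\omega_S=K_X(S)_{|S}$.

A {\it family with boundary $S$}, over a scheme $B$ of finite type, is a smooth
projective morphism $f:\cX\ra B$ with connected fibers of dimension three,
together with an embedding over $B$ of $\cS=S\times B$ as a relative Cartier
divisor. Recall that the sheaves $R^qf_*\Omega^p_{\cX/B}$ are locally free and
commute with base change (\cite{De1}, Th\'eor\`eme 5.5).

\subsection{The volume form and the moduli stack}

First we check that a fixed boundary stays anticanonical.

\begin{lemm}\label{volume}
Let $f$ be a family with boundary $S$ over a connected base, having $(X,S)$ as a
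fiber. Then $K_{\cX/B}(\cS)$ has a unique generator whose residue is the
pull-back of $\omega$.
\end{lemm}

\proof Consider the exact sequence
$$0\lra K_{\cX/B}\lra K_{\cX/B}(\cS)\lra\omega_S\boxtimes\cO_B\lra 0.$$
Since $f_*K_{\cX/B}=0$, the section $\omega$ has at most one lift, and the
obstruction to lifting it is a section of
$R^1f_*K_{\cX/B}=(R^2f_*\cO_\cX)^*$. By Serre duality this obstruction is, up to
sign, the linear form
$$R^2f_*\cO_\cX\lra H^2(S,\cO_S)\otimes\cO_B\stackrel{\omega}{\lra}\cO_B.$$
By Hodge theory and Nakayama's lemma, the analytic sheaf $R^2f_*\cO_\cX$ is
generated by the local sections of $R^2f_*\CC$. Such a section restricts on
$\cS$ to a constant element of $H^2(S,\CC)$, so the linear form takes a constant
value on it. This defines a map of local systems $R^2f_*\CC\ra\CC$. It vanishes
at the point corresponding to $X$, hence everywhere.

So $\omega$ lifts. On each fiber the lift is a nonzero section of a numerically
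trivial line bundle, and therefore has no zeros. \qed

\medskip
We denote this generator again by $\Omega$. It gives isomorphisms
$$\cO_\cX(-\cS)\simeq K_{\cX/B},\qquad T_{\cX/B}(-\cS)\simeq\Omega^2_{\cX/B}.$$

Let $L$ be an ample line bundle on $X$ and let $M=L_{|S}$. Consider the families
with boundary $S$, equipped with a relatively ample line bundle $\cL$ and an
isomorphism $\cL_{|\cS}\simeq M\boxtimes\cO_B$. They form an algebraic stack,
locally of finite type, since over the stack of polarized varieties the extra
data are represented by schemes of morphisms and of isomorphisms. Let
$\cH_{S,M}$ be the connected component containing $X$. By Lemma \ref{volume} all
its points are log Calabi-Yau pairs.

\begin{prop}\label{smooth}
The stack $\cH_{S,M}$ is a smooth Deligne-Mumford stack. The Kodaira-Spencer
map, with values in $H^1(T_X(-S))\simeq H^1(\Omega^2_X)$, identifies its tangent
space at any point $X$ with the primitive part of $H^1(\Omega^2_X)$.
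\end{prop}

\proof Let $(X_A,L_A)$ be an object over a local Artin algebra $A$, and let
$$0\lra\cO_{X_A}\lra\cE\lra T_{X_A/A}\lra 0$$
be the Atiyah extension of $L_A$. Since $X_A$ is smooth over $A$, any extension
of the object to $A[\varepsilon]$ is locally trivial. The local automorphisms of
the trivial extension, inducing the identity on the polarized boundary, are the
sections of $\cE(-\cS)$. So the global automorphisms and the extensions are
given by $H^0(\cE(-\cS))$ and $H^1(\cE(-\cS))$. After twisting, the Atiyah
extension yields the exact sequence
$$\begin{array}{l}
0\lra H^0(\cE(-\cS))\lra H^0(\Omega^2_{X_A/A})\lra H^1(K_{X_A/A})\\[1mm]
\hphantom{0}\lra H^1(\cE(-\cS))\lra H^1(\Omega^2_{X_A/A})\lra H^2(K_{X_A/A}).
\end{array}$$
The two connecting maps are, up to sign, the cup products with $c_1(L_A)$, and
they are maps of free $A$-modules. By the hard Lefschetz theorem and Nakayama's
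lemma, the first is bijective and the second is surjective.

Thus there are no infinitesimal automorphisms, and $H^1(\cE(-\cS))$ is the
primitive part of $H^1(\Omega^2_{X_A/A})$. This module is free and commutes with
base change. The $T^1$-lifting theorem of Ran and Kawamata (see \cite{FM}) now
gives the smoothness. \qed

\medskip\noindent {\bf Examples}.
Fix a cubic form $c$ and a quadratic form $q$ in four variables. The smooth
cubic threefolds $c(x)+t\,q(x)+t^2\ell(x)+at^3=0$ all contain the non-reduced
anticanonical surface $t^2=0$. They depend on $h^{2,1}=5$ parameters $(\ell,a)$.

If $(X,S)$ is a log Calabi-Yau pair and $C\subset S$ is a smooth curve, the
blow-up of $X$ along $C$ is again one. Its boundary is the total transform of
$S$ minus the exceptional divisor. So our pairs, unlike Fano threefolds, have
unbounded $b_2$ and $b_3$.

\subsection{The periods of the Kodaira-Spencer map}

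Let $f$ be as in Lemma \ref{volume}, with $B$ smooth. Since $h^{3,0}=0$, the
Kodaira-Spencer map at $b\in B$ takes values in $H^3(X_b,\CC)$:
$$\theta:T_bB\lra H^1(T_{X_b}(-S))\simeq H^1(\Omega^2_{X_b})=F^2H^3(X_b,\CC).$$

\begin{lemm}\label{closed}
There is a closed $C^\infty$ form $\eta$ on $\cX$, of type $(4,0)+(3,1)$ and
vanishing on the fibers, with the following property. If $\tilde u$ lifts a
complex tangent vector $u$ at $b$, then $(\tilde u\ctr\eta)_{|X_b}$ represents
$\theta(u)$ when $u$ has type $(1,0)$, and is zero when $u$ has type $(0,1)$.

In particular, for any local section $\gamma$ of $R^3f_*\CC$, the holomorphic
$1$-form $u\mapsto\int_{X_b}\gamma\cup\theta(u)$ is closed.
\end{lemm}

\proof Near a point of $\cS$, take coordinates on the fiber, restrict them to
$S$, pull them back to $S\times B$ and extend them to $\cX$. Together with
coordinates $t$ on $B$, this gives a chart $(x,t)$ in which the projection
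$\cS\ra S$ is given by $x$, and $\cS$ has an equation $h(x)$ independent of $t$.
We call such a chart {\it adapted}. Since the residue of $\Omega$ is constant,
$\Omega$ differs by a holomorphic relative form from
$$F(x)\,\frac{dx_1\wedge dx_2\wedge dx_3}{h(x)},$$
for a function $F$ independent of $t$. We regard this expression as an absolute
meromorphic $3$-form $\Omega_i$ on the chart $U_i$. It is closed. On charts
disjoint from $\cS$ we put $\Omega_i=0$.

The differences $\Omega_i-\Omega_j$ are holomorphic. Indeed two adapted charts
are related by $x'=g(x)+h(x)k(x,t)$. So when $\Omega_j$ is written in the
coordinates $(x,t)$, every term containing some $dt_a$ acquires a factor $h$ and
has no pole. The remaining term is the restriction to the fibers, where both
forms have the polar part of $\Omega$. Hence the $\Omega_i$ define a closed
section
$$\Xi\in H^0\big(\cX,\Omega^3_\cX(\cS)/\Omega^3_\cX\big).$$

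Glue the $\Omega_i$ by a partition of unity. On the fibers the result differs
from $\Omega$ by a smooth relative $(3,0)$-form, which we lift to $\cX$ and
subtract. We get a $(3,0)$-form $\tilde\Omega$ which restricts to $\Omega$ on
the fibers, and such that each $\tilde\Omega-\Omega_i$ is smooth on $U_i$. Then
$$\eta=d\tilde\Omega=d(\tilde\Omega-\Omega_i)$$
is smooth on all of $\cX$. It is closed, has the required type, and vanishes on
the fibers. Therefore $(\tilde u\ctr\eta)_{|X_b}$ does not depend on the lift,
and it is closed by Cartan's formula.

If $u$ has type $(0,1)$, this is a closed $(3,0)$-form on $X_b$, so it is zero.
If $u$ has type $(1,0)$, its class lies in $F^2H^3=H^1(\Omega^2_{X_b})$ and is
the Dolbeault class of its $(2,1)$-part. Let $v_i$ be the lift of $u$ along
which $x$ is constant in the chart $U_i$. Since $v_i\ctr\Omega_i=0$, the form
$\beta_i=(v_i\ctr\tilde\Omega)_{|X_b}$ is smooth, and
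$$\beta_i-\beta_j=(v_i-v_j)\ctr\Omega,\qquad
\db\beta_i=-(v_i\ctr\eta^{3,1})_{|X_b}.$$
But $v_i-v_j$ is the Kodaira-Spencer cocycle with values in $T_{X_b}(-S)$. So
the Dolbeault class is $\theta(u)$, with the appropriate sign convention.

Finally, the $1$-form in the statement is up to sign the integral of $\eta$
along a locally constant family of $3$-cycles. It is closed because $\eta$ is.
\qed

\medskip
The next lemma will only be needed in \S 4.2. It says that the class of $\eta$
comes from the boundary. The product with the fundamental class of $B$, followed
by the push-forward in Borel-Moore homology, gives a map
$$\rho:H_2(S)\lra H^4(\cX).$$
Up to a Tate twist it is a morphism of mixed Hodge structures. Its composition
with the restriction to $X_b$ is the push-forward $H_2(S)\ra H_2(X_b)=H^4(X_b)$.

\begin{lemm}\label{support}
Suppose that $f$ comes from a morphism $B\ra\cH_{S,M}$. After replacing $B$ by a
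dense open subset, $[\eta]=\rho(r)$ for some $r\in H_2(S,\CC)$.
\end{lemm}

\proof For $m\gg 0$ and $B$ small enough, $f_*\cL^m$ has a basis made of lifts
of a basis of $H^0(S,M^m)$ and of sections vanishing on $\cS$. This gives an
embedding $\cX\subset\PP^N\times B$ in which $\cS$ is the product of $B$ with a
fixed subscheme $S\subset\PP^N$.

If $Y$ is a local complete intersection of codimension $c$ in a manifold $V$,
the complex of local cohomology sheaves $\underline H^c_Y(\Omega_V^\bullet)$
computes $H^{\bullet+c}_Y(V,\CC)$. Thus $\Xi$ defines a class in
$H^4_\cS(\cX,\CC)$, whose image in $H^4(\cX,\CC)$ is $\pm[\eta]$. In the same
way the section $\omega$ of
$\omega_S\subset\underline H_S^{N-2}(\Omega^N_{\PP^N})$ defines a class in
$H_S^{2N-2}(\PP^N,\CC)=H_2(S,\CC)$. The map $\rho$ is the composition
$$H_S^{2N-2}(\PP^N)\lra H_\cS^{2N-2}(\PP^N\times B)\simeq H^4_\cS(\cX)\lra H^4(\cX).$$
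So it is enough to see that the Gysin isomorphism in the middle sends $\Xi$ to a
constant multiple of the pull-back of $\omega$. Up to a constant, this
isomorphism is induced by multiplication with $\bigwedge_j dg_j/g_j$, where the
$g_j$ are local equations of $\cX$.

Choose local coordinates $(x,y)$ on $\PP^N$ in which a given fiber is $\{y=0\}$
and $S=\{h(x)=y=0\}$. Since $\cX$ contains $S\times B$, it has equations
$g_j=y_j-h(x)k_j(x,t)$, and $(x,t)$ is an adapted chart. In the notation of
generalized fractions, the image of $\Xi$ is
$$\left[\begin{array}{c}F\,dx\wedge dg_1\wedge\cdots\wedge dg_{N-3}\\
h,\,g_1,\ldots,g_{N-3}\end{array}\right]=
\left[\begin{array}{c}F\,dx\wedge dy_1\wedge\cdots\wedge dy_{N-3}\\
h,\,y_1,\ldots,y_{N-3}\end{array}\right].$$
Here the numerators agree modulo $h$ because $dx\wedge dh=0$, and the
denominators differ by a unipotent matrix. The right hand side is the pull-back
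of $\omega$. \qed

\section{Intermediate Jacobians of uniruled threefolds}

\subsection{Correspondences and differential forms}

Let $(X,S)$ be a complex log Calabi-Yau pair with a polarization $L$. Let $P$ be
the primitive part of $H^3(X,\ZZ)/tors$. Since $h^{3,0}=0$, the torus
$$J(X)=P_\CC/(F^2P_\CC+P)$$
is an Abelian variety. The cup product gives a morphism of Hodge structures of
bidegree $(-1,-1)$,
$$\tau:H^3(X,\QQ)\lra P_\QQ^*=H^1(J(X),\QQ),$$
which identifies $F^2P_\CC$ with $(Lie\,J(X))^*$. In a polarized family over a
smooth variety, the $J(X)$ form an Abelian scheme, by Borel's algebraicity
theorem. The map $\tau$ is horizontal for the Gauss-Manin connections, which are
regular, so it is algebraic on the Hodge bundles.

The following fact is well known, compare \S 1 of \cite{LSV}.

\begin{lemm}\label{cycle}
Suppose that $(X,L)$ is defined over an algebraically closed field
$F\subset\CC$. Then so is $J(X)$, and $\tau$ is induced by a codimension two
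cycle on $J(X)\times X$, with rational coefficients and defined over $F$.
\end{lemm}

\proof Since $K_X\cdot L^2<0$, the threefold $X$ is uniruled \cite{MM}. So over
$F$ there is a surjection $Y\ra X$, where $Y$ is obtained from the product of
$\PP^1$ and a smooth projective surface $\Sigma$ by blowing up points and smooth
curves $C_i$. With rational coefficients,
$$H^3(X)\subset H^3(Y)=H^3(\Sigma)\oplus H^1(\Sigma)\oplus\bigoplus_iH^1(C_i).$$
A hyperplane section of $\Sigma$ and the Poincar\'e divisors identify the right
hand side, by algebraic correspondences, with $H^1(A)$ for
$A=(Pic^0\Sigma)^2\times\prod Pic^0C_i$. Hence $J(X)$ is isogenous to a factor
of $A$. By semisimplicity, $\tau$ is the composition of $H^3(X)\subset H^1(A)$
with the pull-back by an element of $Hom(J(X),A)\otimes\QQ$. Abelian
subvarieties, isogenies and homomorphisms are all defined over $F$. \qed

\medskip
We shall control a form on an Abelian scheme through its value along the zero
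section.

\begin{lemm}\label{zero}
Let $\pi:\cJ\ra B$ be an Abelian scheme with zero section $e$, where $B$ is
smooth over a scheme $T$. Then the evaluation map
$\pi_*\Omega^2_{\cJ/T}\ra e^*\Omega^2_{\cJ/T}$ is injective. A $2$-form which is
nondegenerate along the zero section is nondegenerate everywhere.
\end{lemm}

\proof The bundle $\Omega^2_{\cJ/T}$ has a filtration whose graded pieces have
the form $\pi^*G$ with $G$ locally free, and $\pi_*\pi^*G\ra e^*\pi^*G$ is
bijective. This gives the first claim. The determinant of a $2$-form is a
section of $K_{\cJ/T}^{\otimes 2}$, which is also a pull-back from $B$. This
gives the second. \qed

\subsection{Fano threefolds over the integers}

We use three theorems. In their statements $k$ is an algebraically closed field
of characteristic $p>0$, with ring of Witt vectors $W$, and $K=W[1/p]$.

\medskip\noindent
(KT) (\cite{KT}, Theorems A--D) {\it A smooth Fano threefold $X$ over $k$ lifts
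to $W$, and has the same Hodge numbers as the generic fiber of a lift. Its Hodge
to de Rham spectral sequence degenerates, its crystalline cohomology has no
torsion, and $H^j(\Omega^i_X\otimes A^{-1})=0$ for $A$ ample and $i+j<3$.}

\medskip\noindent
(VZ) (\cite{VZ}, Corollary 5) {\it Let $U$ be smooth over $\ZZ_{(p)}$. An Abelian
scheme over an open subset containing $U_\QQ$ and the generic points of
$U_{\FF_p}$ extends uniquely to $U$.}

\medskip\noindent
(BMS) (\cite{BMS}, Theorems 1.4 and 14.6) {\it There is a tensor functor which
attaches to a Galois stable lattice $\Lambda$ in a crystalline representation a
$W$-lattice in $D_{crys}(\Lambda[1/p])$. If $Y$ is smooth and proper over $W$,
and its crystalline cohomology has no torsion in degrees $i$ and $i+1$, this
functor takes $H^i(Y_{\bar K},\ZZ_p)$ to $H^i_{crys}(Y_k/W)=H^i_{dR}(Y/W)$.}

\medskip\noindent
The last identification is made through the crystalline comparison isomorphism,
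which is compatible with Chern classes and algebraic correspondences.

Let $\cF$ be the moduli stack over $\ZZ$ of smooth Fano threefolds, with
universal family $f:\cX\ra\cF$. By (KT),
$H^2(T_X)=H^1(\Omega^1_X\otimes K_X)^*=0$, so $\cF$ is smooth over $\ZZ$. The
Hodge numbers are locally constant on $\cF$, so the Hodge sheaves are locally
free and commute with base change. In particular $H^i(\cO_X)=0$ for $i>0$ and
$H^0(\Omega^2_X)=0$, in every characteristic.

\begin{prop}\label{model}
There are a principally polarized Abelian scheme $\cJ\ra\cF$ and an isomorphism
$$\lambda:R^1f_*\Omega^2_{\cX/\cF}\lra(Lie\,\cJ)^*$$
which over $\CC$ are the relative intermediate Jacobian and, up to a constant
factor, the map $\tau$.
\end{prop}

\proof Let $U\ra\cF$ be smooth, with $U$ affine and connected. Let $F$ be the
function field of $U$ and $X$ the generic fiber, and embed $\bar F$ in $\CC$.

We first construct the Jacobian over $F$, in the manner of \cite{De2} and
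\cite{ACV}. Consider the pairs made of an Abelian variety $J$ over $\bar F$ and
an isomorphism
$$H^3(X_{\bar F},\hat\ZZ(1))/tors\lra H^1(J,\hat\ZZ)$$
induced by a cycle with rational coefficients. Lemma \ref{cycle} gives such a
pair. For any such pair, the cycle induces over $\CC$ an isomorphism of integral
Hodge structures. So two pairs are isomorphic by a unique isomorphism, which is
defined over $\bar F$. Applying this to the Galois conjugates of one pair, we
descend $J$ to $F$. The principal polarization, given by the cup product, also
descends. After averaging, the cycle $Z$ is defined over $F$.

The Tate module $T_\ell J$ is unramified over $U[1/\ell]$. By a theorem of
Grothendieck (\cite{Gr}, \S 4), $J$ extends to an Abelian scheme over $U_\QQ$,
hence over $U[1/m]$ for some $m$. By the criterion of N\'eron-Ogg-Shafarevich it
has good reduction at the generic points of each $U_{\FF_p}$. So by (VZ) it
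extends to an Abelian scheme $\cJ$ over $U$. Over a normal base, homomorphisms of
Abelian schemes extend uniquely from the generic point (\cite{FC}, I.2.7). Hence
the polarization extends, and the uniqueness proved above gives descent data on
the fiber products of the charts $U$. This defines $\cJ$ over $\cF$.

Over $U_\QQ$, the closure of $Z$ induces maps from $H^3$ of the threefolds to
$H^1$ of the Jacobians, in \'etale and in de Rham cohomology. The first is a map
of local systems and the second is horizontal. They are isomorphisms at the
generic point, hence everywhere. Restricting the second to $F^2$ we get
$\lambda$ over $U_\QQ$. Over $\CC$ it is $\tau$ up to a power of $2\pi i$, so it
is compatible with the descent data.

It remains to see that $\lambda$ and $\lambda^{-1}$ have no poles along
$U_{\FF_p}$. Take $k=\bar\FF_p$ and $x\in U(W)$. The restriction of $Z$ induces
an isomorphism of Galois modules
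$$H^3(\cX_{x,\bar K},\ZZ_p(1))\simeq H^1(\cJ_{x,\bar K},\ZZ_p).$$
By (KT) and (BMS), it also induces an isomorphism
$H^3_{dR}(\cX_x/W)\simeq H^1_{dR}(\cJ_x/W)$. On both sides the Hodge filtration
is by direct summands, so $\lambda_x$ is an isomorphism over $W$. Thus the local
matrix entries of $\lambda^{\pm 1}$ are integral at every $W$-point. If one of
them had a pole, it would be $p^{-a}g$ with $a>0$ and $g$ nonzero at some
$k$-point of $U$. That point lifts to $W$ because $U$ is smooth, a
contradiction. \qed

\begin{lemm}\label{chern}
Let $X$ be a smooth Fano threefold over an algebraically closed field. Then
$H^1(\Omega^1_X)$ is spanned by the Chern classes of line bundles.
\end{lemm}

\proof In characteristic zero this follows from $H^2(\cO_X)=0$. Otherwise let
$\tilde X$ be a lift to $W$. Line bundles deform uniquely, so
$Pic\,X=Pic\,\tilde X=Pic\,\tilde X_{\bar K}$, and the Chern class identifies
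$Pic\,\tilde X\otimes\ZZ_p$ with $H^2(\tilde X_{\bar K},\ZZ_p(1))$. By (BMS) the
Chern classes span $H^2_{dR}(\tilde X/W)=H^1(\Omega^1_{\tilde X/W})$, and we
reduce modulo $p$. \qed

\section{Log Calabi-Yau integrable systems}

\subsection{The integrable system of a complex pair}

We can now prove the main result. A form on a Deligne-Mumford stack means a
compatible system of forms on its \'etale charts.

\begin{theo}\label{main}
Let $X$ be a smooth connected complex projective threefold, $S\in|-K_X|$ any
nonzero divisor, and $M$ the restriction to $S$ of an ample line bundle. Let
$\pi:\cJ\ra\cH_{S,M}$ be the family of primitive intermediate Jacobians.

Then $\cH_{S,M}$ is smooth of dimension $h^{2,1}(X)-h^{1,0}(X)$, and $\cJ$ has an
algebraic symplectic form $\s$ for which the zero section and all the fibers of
$\pi$ are Lagrangian.
\end{theo}

\proof Let $B\ra\cH_{S,M}$ be \'etale. By Proposition \ref{smooth}, $B$ is smooth
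of the stated dimension and
$$\tau\theta:T_B\lra(Lie\,\cJ)^*$$
is an isomorphism. Its transpose takes a local section $\gamma$ of the lattice
$P$ to the $1$-form $u\mapsto\int\gamma\cup\theta(u)$, which is closed by Lemma
\ref{closed}. So (DM) gives a holomorphic symplectic form $\s$ on $\cJ$. As on
$T^*B$, the fibers and the zero section are Lagrangian, and
\begin{equation}\label{normal}
(\tilde u\ctr\s)_{|J(X_b)}=\tau\theta(u),\qquad [2]^*\s=2\s.
\end{equation}

Along the zero section the tangent bundle of $\cJ$ is $T_B\oplus Lie\,\cJ$. The
value $\s_0$ of $\s$ there is the alternating form which vanishes on both
summands and pairs them by $\tau\theta$. So $\s_0$ is an algebraic section of
$e^*\Omega^2_\cJ$. By relative GAGA, its image in the coherent sheaf
$e^*\Omega^2_\cJ/\pi_*\Omega^2_\cJ$ vanishes analytically, hence algebraically.
Thus $\s_0$ is the value of an algebraic form, which equals $\s$ by Lemma
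\ref{zero}. The construction depends only on $\omega$, so the forms on the
various charts are compatible. \qed

\subsection{The symplectic form at infinity}

Call a regular form on a smooth variety {\it extendable} if it extends to one,
and then to every, smooth projective model. This property is not affected by
pull-back under a dominant generically finite map, as one sees by taking traces.
By definition, the form of a projective symplectic variety is extendable.

\begin{theo}\label{infinity}
Suppose that $\cH_{S,M}$ has positive dimension, and let $B\ra\cH_{S,M}$ be
\'etale, with $B$ a connected variety. Then the form $\s$ on $\cJ_B$ is
extendable if and only if $S$ is a normal, possibly disconnected, surface with
at worst Du Val singularities.
\end{theo}

\proof As in \S 1 of \cite{LSV}, we express $\s$ by means of a correspondence.
We may replace $B$ by any variety \'etale over it. Apply Lemma \ref{cycle} to the
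fibers, and recall that relative Hilbert schemes have countably many components.
We may then assume that one cycle $Z$ on $\cJ\times_B\cX$ induces $\tau$ on every
fiber, and that Lemma \ref{support} holds over $B$.

Represent $Z$ by a closed $(2,2)$-form $\zeta$, defined on a smooth projective
compactification. For a form $\alpha$ on $\cX$, let $Z_*\alpha$ be the integral
of $\zeta\wedge\alpha$ along the fibers of $\cJ\times_B\cX\ra\cJ$. This operator
has bidegree $(-1,-1)$ and commutes with $\partial$ and $\db$. Therefore
$Z_*\eta=Z_*\eta^{3,1}$ is a holomorphic $2$-form, and it depends only on the
Dolbeault class of $\eta^{3,1}$.

By Lemma \ref{closed}, $Z_*\eta$ vanishes on the fibers of $\pi$, and its
contraction with $\tilde u$ restricts to $\tau\theta(u)$. By (\ref{normal}) the
difference $Z_*\eta-\s$ is then a pull-back from $B$, and
\begin{equation}\label{formula}
\s=([2]^*-1)\,Z_*\eta.
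\end{equation}

Let $\nu:\tilde S\ra S$ be the disjoint union of resolutions of the components
of $S_{red}$.

\smallskip
Suppose that $S$ has Du Val singularities. Then $\omega$ lifts to a holomorphic
form $\tilde\omega$ on $\tilde S$. Its push-forward under the proper map
$\tilde S\times B\ra\cX$ is a closed $(3,1)$-current supported on $\cS$, and it
defines an element of
$$H^1_\cS(\cX,\Omega^3_\cX)=H^0\big(\cX,\underline H^1_\cS(\Omega^3_\cX)\big).$$
By the residue formula, this element is a nonzero constant multiple of $\Xi$
along the smooth part of $\cS$. By Hartogs' theorem the same holds everywhere.
Now the class of $\eta^{3,1}=\db\tilde\Omega$ in $H^1(\cX,\Omega^3_\cX)$ is the
coboundary of $\Xi$. So up to a constant it is the Gysin image of
$\tilde\omega$.

Choose smooth projective compactifications of $\tilde S\times B$, $\cX$,
$\cJ\times_B\cX$ and $\cJ$ to which all the maps extend. The form $\tilde\omega$
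extends to the first. Hence its Gysin image extends to the second, and $Z_*\eta$
extends to a holomorphic form on the last. By (\ref{formula}), $\s$ is
extendable.

\smallskip
Conversely, suppose that $\s$ extends to a smooth projective compactification
$\bar\cJ$. The kernel of $H^2(\bar\cJ)\ra H^2(\cJ)$ is spanned by divisor
classes, so $[\s]$ is a nonzero class of type $(2,0)$ in the pure part
$W_2H^2(\cJ)$. Let $N$ be the kernel of $H_2(S)\ra H_2(X_b)$. The class $r$ of
Lemma \ref{support} lies in $N_\CC$, because $\eta$ vanishes on $X_b$. By
(\ref{formula}), $[\s]$ is in the image of the morphism of mixed Hodge
structures
$$([2]^*-1)\,Z_*\,\rho:N(-2)\lra H^2(\cJ).$$
By strictness it is the image of a class of type $(2,0)$ in the part of weight
two. The lowest weight part of $H_2(S)$ is the image of $H_2(\tilde S)$
(\cite{De3}, 8.2.5). So there is a nonzero holomorphic $2$-form on $\tilde S$
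killed by the Gysin map to $H^{3,1}(X_b)$.

This Gysin map is Serre dual to the restriction
$H^2(\cO_{X_b})\ra H^2(\cO_S)\ra H^2(\cO_{\tilde S})$. It therefore factors as
$$H^0(K_{\tilde S})\lra H^0(\omega_S)\lra H^1(K_{X_b}).$$
The first map comes from the inclusion $\nu_*K_{\tilde S}\subset\omega_S$, and
the kernel of the second is $\CC\omega$. So the generator $\omega$ of $\omega_S$
lies in $\nu_*K_{\tilde S}$, and $\nu_*K_{\tilde S}=\omega_S\simeq\cO_S$. The left
hand side is a module over $\nu_*\cO_{\tilde S}$, so $S$ is reduced and normal.
The equality then says that its singularities are canonical, that is, Du Val.
\qed

\medskip
The proof of Lemma \ref{closed} uses only the vanishing of $h^{3,0}$ and the
Hodge decomposition of the fibers. So it applies to Moishezon threefolds as
well. In that generality, a smooth K3 boundary does not ensure the existence of
a symplectic compactification. Our example is a boundary system in the sense of
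\cite{DM}, \S 8.

\begin{prop}\label{counter}
There is a smooth Moishezon threefold with a smooth anticanonical K3 surface,
whose deformations with fixed boundary give a two-dimensional integrable system
that is not birational to any projective symplectic surface.
\end{prop}

\proof Let $S\subset\PP^5$ be the base locus of a general net of quadrics. The
singular quadrics of the net form a smooth plane sextic $\Gamma$. For
$q\in\Gamma$, the vertex $v$ of $q$ is not on $S$. The quadrics of the net
through $v$ form the tangent line to $\Gamma$ at $q$, and they cut out a
threefold $X_q$ with $S\in|-K_{X_q}|$.

Take $v=(1:0:\cdots:0)$. Then $X_q$ has equations $q=x_0\ell+q'=0$, with
$q,\ell,q'$ independent of $x_0$. For general $q$ the tangent line meets $\Gamma$
in four more distinct points. This means that $q$ is nondegenerate on
$\{\ell=0\}$ and that $E_q=\{q=\ell=q'=0\}\subset\PP^4$ is a smooth elliptic
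curve. So $v$ is a node. By projecting from $v$, we identify the blow-up of $X_q$
at $v$ with the blow-up of the smooth quadric $\{q=0\}\subset\PP^4$ along $E_q$.
Hence a small resolution $\hat X_q$ is a smooth Moishezon threefold with
$h^{2,1}=1$ and $J(\hat X_q)=J(E_q)$.

The $\hat X_q$ form a family with boundary $S$ over a curve $B$, which
parameterizes the general points of $\Gamma$ with a choice of small resolution.
Since $H^0(K)=H^1(K)=0$, the conclusion of Lemma \ref{volume} holds. The pair
$S\subset\hat X_q$ determines $q$, because the sections of $-\frac12K$ restrict
isomorphically to $H^0(\cO_S(1))$ and so recover $X_q\subset\PP^5$. In
particular the Kodaira-Spencer map is generically nonzero, hence bijective. After
shrinking $B$, Lemma \ref{closed} and (DM) give an integrable system. Its total
space dominates the curve $\Gamma$, of genus $10$, so it is not birational to a
K3 or an Abelian surface. \qed

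\subsection{Fano integrable systems in every characteristic}

For a projective scheme $S$ over a field, let $\cH_S$ be the stack of smooth
Fano threefolds with an embedding of $S$ as an anticanonical divisor. It is open
in a scheme of morphisms over $\cF$, so it is algebraic and locally of finite
type. We pull back to it the Abelian scheme $\cJ$ of Proposition \ref{model}. The
same definitions make sense for $S$ flat and projective over $W$.

\begin{theo}\label{field}
Let $S$ be any projective scheme over any field $k$. Then $\cH_S$ is a smooth
Deligne-Mumford stack over $k$, and $\cJ\ra\cH_S$ is a Lagrangian fibration, for
a closed nondegenerate $2$-form defined over $k$.
\end{theo}

\proof We may assume that $\cH_S$ is not empty. Since $H^1(\cO_X)=0$, in any
family the bundle $K_{\cX/B}(\cS)$ comes from the base. Since
$H^0(K_X)=H^1(K_X)=0$, a generator $\omega$ of $H^0(\omega_S)$ is the residue of
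a unique generator $\Omega$ of this bundle. So
$T_{\cX/B}(-\cS)\simeq\Omega^2_{\cX/B}$. There are no infinitesimal automorphisms,
as $H^0(\Omega^2_X)=0$, and the tangent space is $H^1(\Omega^2_X)$.

\smallskip
To prove the smoothness we take $k$ algebraically closed. We treat the case of
characteristic $p$; in characteristic zero one replaces $W$ by $k$. Let $X$ be a
point of $\cH_S$ and $\tilde X$ a lift to $W$. By (KT) we have $H^1(-K_X)=0$, so
$S$ lifts to a relative anticanonical divisor $\tilde S$. We claim that
$\cH_{\tilde S}$ is smooth over $W$ at the point $X$.

Let $A'\ra A$ be a surjection of local Artin $W$-algebras with kernel isomorphic
to $k$, and let $\tilde S_A\subset X_A$ be a deformation of the pair. Liftings to
$A'$ exist locally and are locally isomorphic, so the obstruction is a class
$$o\in H^2(T_X(-S))=H^1(\Omega^1_X)^*.$$
Any line bundle $L$ on $X$ extends to line bundles $L_A$ on $X_A$ and $\tilde L$
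on $\tilde X$. Their restrictions to $\tilde S_A$ are isomorphic, because
$H^1(\cO_X)=H^2(K_X)=0$ gives $H^1(\cO_S)=0$. Consider the problem of lifting
$X_A$ together with $L_A$ and this isomorphism. Its obstruction lies in
$H^2(\cE(-S))$, where $\cE$ is the Atiyah extension of $L$, and it maps to $o$.
Hence $o$ is killed by the connecting map to $H^3(K_X)$, which is the pairing
with $c_1(L)$. By Lemma \ref{chern}, $o=0$. This proves the claim, and the
smoothness of $\cH_S$.

\smallskip
The Kodaira-Spencer isomorphism $\theta$ and the isomorphism $\lambda$ of
Proposition \ref{model} now give a perfect pairing between $T_{\cH_S}$ and
$Lie\,\cJ$. It defines a nondegenerate section $\s_0$ of $e^*\Omega^2_{\cJ/k}$. We
must show that $\s_0$ is the value of a closed $2$-form vanishing on the fibers.
By Lemma \ref{zero} such a form is unique and nondegenerate. So the question is
\'etale local on $\cH_S$, and is not affected by extensions of $k$. In
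characteristic zero we are reduced to $k=\CC$, where the proof of Theorem
\ref{main} applies.

In characteristic $p$, let $B$ be an affine \'etale neighborhood of $X$ in
$\cH_{\tilde S}$, smooth over $W$. After lifting $\omega$, the section $\s_0$ is
defined over $B$. Over $K$ it is the value of a closed form $\s$ vanishing on the
fibers. Let $a\ge 0$ be minimal such that $p^a\s$ is a regular section of
$\Omega^2_{\cJ_B/W}$. If $a>0$, the reduction of $p^a\s$ modulo $p$ has value zero
along the zero section. By Lemma \ref{zero} this reduction is zero, against the
minimality of $a$. So $\s$ is regular on $\cJ_B$. By flatness it is closed and
vanishes on the fibers, and its reduction modulo $p$ is the required form. \qed

\medskip\noindent {\bf Remark.}
The Fano hypothesis cannot simply be dropped in positive characteristic. Let
$\Sigma$ be a non-classical Enriques surface in characteristic $2$, and take
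$X=\Sigma\times\PP^1$ and $S=\Sigma\times\{0,\infty\}$. Then $b_3(X)=0$, while
the space $H^1(T_X(-S))$ of first order deformations with fixed boundary
contains $H^1(\Sigma,K_\Sigma)\ne 0$.

\end{document}
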